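\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\bgam}{\bar\gamma}

\title{The Tight Additive Term for Deterministic Online\\ Edge Coloring with Unknown Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph of maximum degree $\Delta$ can be edge colored with $\Delta$ colors. Cohen, Peng and Wajc (FOCS'19) showed that a factor of $\frac{e}{e-1}$ is lost if the vertices of one side arrive online and $\Delta$ is not given in advance. Their matching algorithm is randomized, needs an oblivious adversary, and has an additive error of order $\Delta^{11/12}\log^{1/12}n$ at best.

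\medskip
We give a \emph{deterministic} algorithm that uses $\frac{e}{e-1}\Delta+O(\sqrt{\Delta\log n})$ colors for every $\Delta$, with no information about $\Delta$. We also prove that every deterministic algorithm needs $\frac{e}{e-1}\Delta+\Omega(\sqrt{\Delta\log n})$ colors, for degrees ranging from logarithmic to polynomial in $n$. Thus the leading constant of our bound is optimal, and its additive term is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

An edge coloring partitions the edges of a graph into matchings, called colors. By K\H{o}nig's theorem, a bipartite graph of maximum degree $\Delta$ needs exactly $\Delta$ colors. The greedy algorithm uses at most $2\Delta-1$ colors, and it works online and without knowing $\Delta$. Bar-Noy, Motwani and Naor~\cite{BMN} proved that no deterministic online algorithm does better on $n$-vertex graphs when $\Delta$ is at most a small multiple of $\log n$. They conjectured that $(1+o(1))\Delta$ colors suffice for larger degrees.

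When $\Delta$ is given in advance, the conjecture holds~\cite{CPW,BSVW24}, even for deterministic algorithms~\cite{BSVW25}. When it is not, the algorithm must be competitive on every prefix of the input, and the answer changes.

\begin{thm}[Cohen, Peng and Wajc~\cite{CPW}]\label{thm:cpw}
Consider bipartite graphs of unknown maximum degree $\Delta$ under one-sided vertex arrivals. No online algorithm has competitive ratio below $\frac{e}{e-1}$. Given a lower bound $\Delta'\le\Delta$ that exceeds a large multiple of $\log n$, a randomized algorithm has ratio $\frac{e}{e-1}+O\big((\log n/\Delta')^{1/12}\big)$ with high probability.
\end{thm}

Even if $\Delta'$ is close to $\Delta$, the additive error here is $O(\Delta^{11/12}\log^{1/12}n)$. We ask whether randomness can be avoided, and how small the error can then be.

\paragraph{Our focus.} We work in the model of Theorem~\ref{thm:cpw}. The input is a simple bipartite graph on at most $n$ vertices, and the algorithm knows $n$. The \emph{offline} vertices are present from the start. The \emph{online} vertices arrive one at a time, and the edges of each must be colored irrevocably before the next one arrives. The cost is the number of distinct colors used.

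\subsection{Our Contributions}

Our main result derandomizes Theorem~\ref{thm:cpw}, removes the parameter $\Delta'$, and reduces the error to a square root.

\begin{thm}\label{thm:upper}
There is a deterministic online algorithm that edge colors every bipartite graph under one-sided vertex arrivals with
\[
\frac{e}{e-1}\,\Delta+O\big(\sqrt{\Delta\log n}\big)
\]
colors, where the maximum degree $\Delta$ is arbitrary and unknown.
\end{thm}

Our second result shows that the additive term is best possible, including its logarithm.

\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $n$ and all integers $\Delta_0$ with $\ln n\le\Delta_0\le n^{1/4}$. Every deterministic online algorithm uses more than
\[
\frac{e}{e-1}\,\Delta+c\sqrt{\Delta\ln n}
\]
colors on some input with at most $n$ vertices and maximum degree $\Delta\in[\Delta_0/e,\Delta_0]$.
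\end{thm}

\noindent\textbf{Remark 1.} We prove Theorem~\ref{thm:upper} through an explicit randomized algorithm that succeeds with probability $1-O(1/n)$ against an \emph{adaptive} adversary, that is, one who sees all past random choices. The deterministic algorithm then comes from solving a finite game, as in~\cite{BBKTW}. We make no claim about its running time.

\smallskip
\noindent\textbf{Remark 2.} Theorem~\ref{thm:lower} does not cover degrees above $n^{1/4}$, or randomized algorithms facing an oblivious adversary. Theorem~\ref{thm:upper} applies in both cases, but we do not determine the optimal additive term there.

\subsection{Techniques}

\paragraph{Water filling on weights.} The algorithm of~\cite{CPW} computes a fractional coloring by bounded water filling and then rounds it. We merge the two steps. As in Blikstad, Svensson, Vintan and Wajc~\cite{BSVW24,BSVW25}, every color that is free at a vertex carries a weight, which is updated so as to be a martingale. We run the water filling of~\cite{CPW} on the realized weights. A random surplus at one edge is then saved for later edges, so fluctuations cancel over time.

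\paragraph{Damping.} An adaptive adversary can overload some colors by presenting neighbors at which these colors have large weight. We therefore replace a weight $w$ by $w/(1+\eps w)$, where $\eps\approx\sqrt{\log n/\Delta}$. Since $\exp(\eps w/(1+\eps w))$ is concave in $w$, every set of vertices and set of colors yields a supermartingale. A flow computation then removes all overloads at a cost of $O(\eps)$ per edge.

\paragraph{Avoiding a logarithmic loss.} Damping slows down the use of heavy colors. Charging this directly costs $\eps\Delta$ colors for each dyadic scale of weights. However, the slowed colors are only delayed, and can be used by later edges. Our potential function accounts for this, and bounds the total cost by $O(\eps\Delta)$.

\paragraph{Lower bound.} We use rounds of increasing degree, as in the lower bound of~\cite{CPW}. These leave an average offline vertex with almost no spare colors. In each round we group offline vertices that have received equally many early colors, which forces this count to spread like a sum of independent coins. Grouping equal states is a familiar adversary strategy~\cite{BMN,Spencer}.

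\subsection{Related Work}

\paragraph{Known maximum degree.} In our arrival model, $(1+o(1))\Delta$ colors were first achieved in~\cite{CPW}, and the error was improved to $O(\Delta^{2/3}\log^{1/3}n)$ in~\cite{BSVWsosa}. Both algorithms are randomized. Following~\cite{SW,KLSST}, the conjecture of~\cite{BMN} was proved for edge arrivals in~\cite{BSVW24}. Deterministic algorithms beating greedy were obtained through adaptive adversaries in~\cite{DGS,BSVWsoda}. The algorithm of~\cite{BSVWsoda} also has ratio $\frac e{e-1}+o(1)$, but it must know $\Delta$. The deterministic algorithm of~\cite{BSVW25} uses $\Delta+O(\Delta^{15/16}\log^{1/16}n)$ colors, even under edge arrivals.

\paragraph{Unknown maximum degree.} For general graphs under vertex arrivals, \cite{CPW} gave a lower bound of $1.606$ and a fractional algorithm with ratio $1.777$, which was rounded in~\cite{BSVW24}.

\section{Weights and Draws}

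A \emph{weight vector} $w$ assigns a number $w(c)\ge0$ to each color $c$. Let $p(c)\in[0,1)$ satisfy $\sum_cp(c)\le1$, with $p(c)=0$ whenever $w(c)=0$. A \emph{draw} with probabilities $p$ picks color $c$ with probability $p(c)$, and picks nothing with the remaining probability. The new weight $w'(c)$ is $0$ if $c$ is picked, and $w(c)/(1-p(c))$ otherwise. Note that $\E[w'(c)]=w(c)$.

\begin{lem}\label{lem:draw}
Let $g_c$ be finitely many nonnegative concave functions on an interval containing $0$ and all possible old and new weights. If the $g_c$ are all nondecreasing or all nonincreasing, then $\E\prod_cg_c(w'(c))\le\prod_cg_c(w(c))$.
\end{lem}
\begin{proof}
Adding a small constant and taking a limit, we may assume $g_c>0$. Put $a_c=g_c\big(w(c)/(1-p(c))\big)$ and $x_c=p(c)\,(g_c(0)/a_c-1)$. The $x_c$ are at least $-1$ and have a common sign, so $1+\sum_c x_c\le\prod_c(1+x_c)$. Hence the expectation is
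\[
\Big(1+\sum_cx_c\Big)\prod_ca_c\le\prod_c\big((1-p(c))a_c+p(c)g_c(0)\big)\le\prod_cg_c(w(c)),
\]
where the last step uses concavity.
\end{proof}

\begin{lem}\label{lem:conc}
Suppose a weight vector $U$ starts as the all-ones vector, undergoes a sequence of adaptively chosen draws, and surely has all entries at most $M$ throughout. For fixed $\zeta(c)\ge0$, let $Y=\sum_c\zeta(c)U(c)$, $m=\sum_c\zeta(c)$ and $\sigma^2=M\sum_c\zeta(c)^2$. Then $\E Y=m$, $\operatorname{Var}Y\le\sigma^2$, and $\Pr[Y\le m-x]\le e^{-x^2/2\sigma^2}$ for $x>0$.
\end{lem}
\begin{proof}
We have $\E U(c)=1$ and $\E U(c)^2\le M$. Lemma~\ref{lem:draw} gives $\E[U(c)U(c')]\le1$ for $c\ne c'$. This proves the first two claims. For $\lambda>0$, put
$b_c=(1-e^{-\lambda\zeta(c)M})/M\ge\lambda\zeta(c)-\lambda^2\zeta(c)^2M/2$.
By convexity, $e^{-\lambda\zeta(c)w}\le1-b_cw$ for $w\in[0,M]$. So Lemma~\ref{lem:draw} gives $\E e^{-\lambda Y}\le\prod_c(1-b_c)\le e^{-\lambda m+\lambda^2\sigma^2/2}$. Apply Markov's inequality with $\lambda=x/\sigma^2$.
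\end{proof}

\section{The Online Algorithm}

Let $K$ be a sufficiently large absolute constant, and set
\[
\alpha=\frac e{e-1},\quad \ell=\ln n,\quad t_0=K^8\ell,\quad
\eps_t=\sqrt{\ell/t},\quad\gamma_t=\sqrt{\eps_t},\quad k_t=\lceil(\alpha+K\eps_t)t\rceil .
\]
For $t\ge t_0$ we have $\gamma_t\le K^{-2}$ and $k_t\le2t$. We assume $n\ge t_0$, as otherwise greedy proves Theorem~\ref{thm:upper}. In particular, $n$ is large. Until the final count of colors, constants hidden in $O(\cdot)$ do not depend on $K$. We write $x_+=\max\{x,0\}$.

The \emph{main} colors are $1,2,\dots$. Each offline vertex $u$ keeps a weight vector $W_u$ on them, initially all ones. Edges that get no main color are \emph{leftover}, and are colored greedily from a separate palette. Algorithm~\ref{alg} handles one arrival. It first divides each color among the neighbors of the arriving vertex, by means of \emph{allowances} $z(u,c)$. It then serves the neighbors in random order, preferring colors of small weight.

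\begin{algorithm}[ht]
\caption{Damped water filling, on arrival of an online vertex $v$}\label{alg}
\begin{algorithmic}[1]
\State $t\gets$ current maximum degree, counting the edges of $v$; \ $\eps\gets\eps_t$; \ $k\gets k_t$.
\If{$t<t_0$} all edges of $v$ are leftover; \textbf{return}.\EndIf
\State for $u\in N(v)$ and $c\in[k]$, let $V_u(c)=\dfrac{W_u(c)}{1+\eps W_u(c)}$ and $z^0(u,c)=\dfrac{V_u(c)}{(1+5\eps)t}$.
\State find $0\le z\le z^0$ with $\sum_uz(u,c)\le1$ for all $c$, and $\sum_c\big(z^0(u,c)-z(u,c)\big)\le5\eps$ for all $u$.\label{line:z}
\If{there is no such $z$} \textbf{abort}: all current and future edges are leftover.\EndIf
\State $U\gets$ the all-ones vector; sample independent uniform $y_u\in[0,1]$ for $u\in N(v)$.\label{line:y}
\For{$u\in N(v)$ in decreasing order of $y_u$}
 \If{$y_u<50\eps$, or $\sum_{u':\,y_{u'}>y_u}z(u',c)>1-y_u/2$ for some $c$}
  \State \emph{skip} $u$; the edge $uv$ is leftover.
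 \Else
  \State $p(c)\gets\min\{z(u,c)U(c),\,(1-\rho W_u(c))_+\}$, for the least $\rho\ge0$ giving $\sum_{c\in[k]}p(c)\le1$.\label{line:p}
  \State make one draw with probabilities $p$, and use it to update both $W_u$ and $U$.
  \State give $uv$ the picked color; if nothing is picked, $uv$ is leftover.
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We call an arrival, and each of its edges, \emph{processed} if it reaches Line~\ref{line:y}.

\subsection{Basic properties of the algorithm}

\begin{obs}\label{obs:U}
If $u$ is not skipped, then all entries of $U$ are at most $2/y_u\le1/\eps$ until the draw for $u$. All draws are well defined, and the coloring is proper.
\end{obs}
\begin{proof}
A draw for $u'$ that does not pick $c$ lowers $1/U(c)$ by $p(c)/U(c)\le z(u',c)$. This gives the first claim. Since $z(u,c)\le1/(\eps t)$, we get $p(c)\le1/(\eps^2t)=1/\ell<1$. Nonzero weights are at least $1$, so $\rho=1$ gives $p=0$, and the required $\rho$ exists. A color already used at $u$ or $v$ has $W_u(c)=0$ or $U(c)=0$, and so $p(c)=0$.
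\end{proof}

\begin{lem}\label{lem:skip}
Given the history before Line~\ref{line:y}, the probability that $y_u\ge50\eps$ and $u$ is skipped is at most $n^{-4}$. In particular, $u$ is skipped with probability $O(\eps)$.
\end{lem}
\begin{proof}
Fix $y_u=y\ge50\eps$ and a color $c$. Let $L=\sum_{u'\ne u}z(u',c)\le1$, and let $Z$ be the part of this sum with $y_{u'}<y$. If $L-Z>1-y/2$, then $Z<yL-y/2=\E Z-y/2$. The second moments of the independent summands of $Z$ add up to at most $y/(\eps t)$. By Fact~\ref{fact}(a), this event has probability at most $e^{-y\eps t/8}\le n^{-6}$. There are at most $2n$ colors.
\end{proof}

\begin{lem}\label{lem:abort}
Against any adaptive adversary, the algorithm aborts with probability at most $1/n$.
\end{lem}
\begin{proof}
Fix an integer $t\in[t_0,n]$, a nonempty set $S$ of offline vertices, and a nonempty set $B\subseteq[2n]$. Put $\eps=\eps_t$. The function $e^{x/(1+x)}$ is increasing and concave for $x\ge0$. By Lemma~\ref{lem:draw},
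\[
\exp\Big(\sum_{u\in S}\sum_{c\in B}\frac{\eps W_u(c)}{1+\eps W_u(c)}\Big)
\]
is a supermartingale over the entire run. It starts below $e^{\eps|S||B|}$. By Fact~\ref{fact}(b), it ever exceeds $e^{\eps|S||B|}n^{5(|S|+|B|)}$ with probability at most $n^{-5(|S|+|B|)}$. These probabilities sum to less than $1/n$ over all $t,S,B$. Assume that none of these events occurs.

Consider an arrival with parameter $t$, and write $z^0(S,B)=\sum_{u\in S,c\in B}z^0(u,c)$ for $S\subseteq N(v)$ and $B\subseteq[k]$. Since $\ell/\eps=\eps t$ and $|S|\le t$,
\begin{equation}\label{eq:cut}
z^0(S,B)\le\frac{|S||B|+5\eps t(|S|+|B|)}{(1+5\eps)t}\le|B|+5\eps|S|.
\end{equation}
Form a network in which each $u\in N(v)$ has supply $5\eps$, the arc $(u,c)$ has capacity $z^0(u,c)$, and color $c$ has demand $(\sum_uz^0(u,c)-1)_+$. By the max-flow min-cut theorem, all demands can be met if
\[
z^0(N(v),B)-|B|\le5\eps|S|+z^0(N(v)\setminus S,B)
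\]
for all $S\subseteq N(v)$ and all sets $B$ of colors with positive demand. This is~\eqref{eq:cut}. Subtracting the flow from $z^0$ gives the required $z$.
\end{proof}

Finally, Line~\ref{line:z} implies that for every $u\in N(v)$ and all numbers $b(c)\ge0$,
\begin{equation}\label{eq:loss}
\sum_{c\in[k]}\min\{V_u(c)/t,\,b(c)\}\le(1+5\eps)\Big(\sum_{c\in[k]}\min\{z(u,c),b(c)\}+5\eps\Big).
\end{equation}

\section{Analysis}

The main task is to show that each offline vertex always has enough free colors of moderate weight. Fix an offline vertex $u$ and an integer $T\in[t_0,n]$. We follow $u$ as long as the maximum degree is at most $T$. We drop $u$ from the notation $W_u$, $V_u$, $z(u,\cdot)$ and $y_u$, and set
\[
\beps=\eps_T,\qquad\bgam=\gamma_T,\qquad a=\beps T=\sqrt{\ell T},\qquad\beta=\alpha+K\beps\le2 .
\]
The symbols $t\le T$, $\eps\ge\beps$ and $k$ refer to the current arrival. Note that $\beps a=\ell$ and $\eps\le a/t$.

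Think of a free color $c$ as having \emph{level} $1/W(c)\in(0,1]$. We measure the progress of $u$ above level $f\in[0,1]$ by
\[
H(f)=\sum_c\Big(1-f-\mathbf 1[W(c)>0]\,(1-fW(c))_+\Big).
\]
Colors of weight $1$ contribute nothing, and $H(0)$ is the number of main colors used at $u$. Let $d$ be the number of processed edges of $u$ so far. We define the \emph{deficit} at level $f$ by
\[
D(f)=\beta d\,\eta(f)-H(f),\qquad\text{where }\eta(f)=1-e^{f-1}.
\]
The function $\eta$ describes bounded water filling on the hard instance of~\cite{CPW}. Since $\alpha/e=\alpha-1>0.58$,
\begin{equation}\label{eq:eta}
1-\beta\eta(f)=(\alpha-1)(e^f-1)-K\beps\,\eta(f)\ \ge\ \bgam/2\qquad\text{for }f\in[\bgam,1].
\end{equation}

\subsection{The progress made by one edge}

Consider a processed edge of $u$, and condition on the history before Line~\ref{line:y}. Let $H,D$ denote the values before this arrival, and $H',D'$ the values after it. Put
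\[
m^0(f)=\sum_{c\in[k]}\min\{V(c)/t,\ \eps(1-fW(c))_+\}.
\]

\begin{lem}\label{lem:step}
We always have $0\le H'(f)-H(f)\le2$. Moreover, there is $r\in[\bgam,1]$, determined by the history, such that
\[
\E[H'(f)-H(f)]\ge
\begin{cases}
m^0(f)-O(a/t)&\text{if }r\le f\le1,\\[2pt]
1-\bgam/2-O\big(\eps+1/(t\beps)\big)&\text{if }\bgam\le f<r.
\end{cases}
\]
\end{lem}
\begin{proof}
In a draw, the term of $H(f)$ for the picked color grows by at most $1$, and the term for any other color $c$ grows by at most $p(c)$. No term decreases. This proves the first claim. The expected growth of the term for a free color $c$ is
\[
(1-fW(c))_+-(1-p(c)-fW(c))_+=\min\{p(c),(1-fW(c))_+\}.
\]
By the choice of $\rho$, these add up to
\begin{equation}\label{eq:gain}
\min\Big\{1,\ \sum_{c\in[k]}\min\{z(c)U(c),(1-fW(c))_+\}\Big\}.
\end{equation}

Let $\zeta_f(c)=\min\{z(c),\eps(1-fW(c))_+\}$, $m(f)=\sum_c\zeta_f(c)$ and $Y_f=\sum_c\zeta_f(c)U(c)$, where $U$ is taken just before the draw for $u$. Since $U\le1/\eps$, the quantity~\eqref{eq:gain} is at least $\min\{1,Y_f\}$. The function $m$ is continuous and nonincreasing, and $m(1)=0$. Let $r$ be the least $f\in[\bgam,1]$ with $m(f)\le1-\bgam/4$.

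Condition also on all the $y_{u'}$, and suppose that $u$ is not skipped. Let $f\ge r$. If $\zeta_f(c)>0$, then $W(c)<1/\bgam$, so $\zeta_f(c)\le1/(t\bgam)$. By Observation~\ref{obs:U} and Lemma~\ref{lem:conc}, $Y_f$ has mean $m(f)$ and variance at most $2/(yt\bgam)$. Also,
\[
(Y_f-1)_+\le(Y_f-m(f)-\bgam/4)_+\le(Y_f-m(f))^2/\bgam .
\]
We now average over the $y_{u'}$, using Lemma~\ref{lem:skip} and $\bgam^2=\beps$. The expected progress at $f$ is at least
\[
m(f)-O(\eps)-\int_\eps^1\frac{2\,dy}{yt\beps}\ \ge\ m(f)-O(a/t),
\]
because $\ln(1/\eps)\le\ell$. By~\eqref{eq:loss} and $m(f)\le1$, we have $m(f)\ge m^0(f)-O(\eps)$. This proves the first case.

If $\bgam\le f<r$, then $m(r)=1-\bgam/4$ and $\min\{1,Y_f\}\ge\min\{1,Y_r\}\ge m(r)-|Y_r-m(r)|$. So the expected progress is at least
\[
1-\frac{\bgam}4-O(\eps)-\int_0^1\sqrt{\frac2{yt\bgam}}\,dy .
\]
The integral is at most $3/\sqrt{t\bgam}\le\bgam/4+9/(t\beps)$.
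\end{proof}

The next lemma shows that $m^0(f)$ nearly meets the target $\beta\eta(f)$, unless the deficit is larger at higher levels. Put $h=1/(\eps t)=\eps/\ell\le\eps$. We add a dummy level $2$, with $D(2)=0$.

\begin{lem}\label{lem:flow}
There are probability measures $\kappa_f$ on $[0,1]\cup\{2\}$, for $f\in[\bgam,1]$, such that:
\begin{enumerate}
\item[(a)] $\kappa_f$ is supported on levels that are at least $f+hf/(f+\eps)$;
\item[(b)] for every $r\in[\bgam,1]$, the measure $\int_r^1\kappa_f\,df$ restricted to $[0,1]$ is at most Lebesgue measure on $[r,1]$;
\item[(c)] $m^0(f)\ge\beta\eta(f)+\eps\big(D(f)-\int D\,d\kappa_f\big)-O\big(\eps/\sqrt{f+\eps}\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in[0,1]$, let $\psi_f(x)=(x-f)_+$ and $\phi(x)=x-hx/(x+\eps)$. The function $\phi$ is convex, with $\phi(0)=0$ and $0\le\phi'\le1$. So $\psi_f\circ\phi$ is convex, vanishes near $0$, and has slope at most $1$. Let $\kappa_f$ be its second derivative, as a measure on $(0,1)$, with the missing mass placed at $2$. Since $\psi_2=0$,
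\begin{equation}\label{eq:mix}
\psi_f\circ\phi=\int\psi_x\,d\kappa_f(x).
\end{equation}
We have $\phi(x)\le f$ whenever $x\le f+hf/(f+\eps)$, which proves (a).

The measure in (b) is the second derivative of $\int_r^1\psi_f(\phi(x))\,df=(\phi(x)-r)_+^2/2$. It has a density, which vanishes for $x\le r$ and is otherwise at most
\[
\phi'(x)^2+x\phi''(x)=1-\frac{h\eps^2}{(x+\eps)^3}\Big(2-\frac h{x+\eps}\Big)\le1 .
\]

For (c), define a linear functional on continuous functions $\psi$ on $[0,1]$ by
\[
\mathcal D[\psi]=\sum_c\big(W(c)\,\psi(1/W(c))-\psi(1)\big)+\beta d\Big(\psi(1)-\int_0^1\psi(x)e^{x-1}dx\Big),
\]
where $W(c)\psi(1/W(c))$ is read as $0$ if $W(c)=0$. Direct integration gives $\mathcal D[\psi_f]=D(f)$. Let
\[
\chi(x)=\psi_f(x)-\psi_f(\phi(x))=\min\{hx/(x+\eps),\ (x-f)_+\}.
\]
By~\eqref{eq:mix}, $\mathcal D[\chi]=D(f)-\int D\,d\kappa_f$. Colors above $k$ have weight $1$, so
\[
m^0(f)=\eps\sum_{c\in[k]}W(c)\chi(1/W(c))
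=\eps\mathcal D[\chi]+\eps(k-\beta d)\chi(1)+\eps\beta d\int_0^1\chi(x)e^{x-1}dx .
\]
As $\eta(f)\le\min\{1-1/e,\,1-f\}$, we have $\chi(1)\ge h\eta(f)$. For $x\ge f+h$ we have $\chi(x)=h-h\eps/(x+\eps)$. Hence
\[
\int_0^1\chi(x)e^{x-1}dx\ge h\Big(\eta(f)-h-\eps\ln\frac{1+\eps}{f+\eps}\Big)\ge h\Big(\eta(f)-\frac{3\eps}{\sqrt{f+\eps}}\Big).
\]
Now (c) follows from $k\ge\beta t\ge\beta d$ and $\eps h=1/t$.
\end{proof}

\subsection{The deficit stays small}

\begin{lem}\label{lem:deficit}
Against any adaptive adversary, the following holds with probability at least $1-1/n$, for all $u$ and $T$. At any time between arrivals at which the maximum degree is at most $T$, some $f\in[\bgam,2\bgam]$ has $D(f)\le O(a)$.
\end{lem}
\begin{proof}
For an absolute constant $A$ chosen below, let
\[
\hat D(f)=D(f)+Aaf^{1/4},\qquad\Phi=\int_{\bgam}^1e^{\beps\hat D(f)}\,df .
\]
Let $\Phi_j$ be the value of $\Phi$ after the $j$th processed edge of $u$. If there is no such edge with $t\le T$, let $\Phi_j=\Phi_{j-1}$. Initially $\Phi_0\le n^A$. For $j\le a$ we use only that $D'\le D+1$ on $[\bgam,1]$, which gives $\Phi_j\le e^{\beps}\Phi_{j-1}$.

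Now let $j>a$, and condition on the history before Line~\ref{line:y} for the $j$th edge. Take $r$ from Lemma~\ref{lem:step}. For $\bgam\le f<r$, that lemma and~\eqref{eq:eta} give
\begin{equation}\label{eq:low}
\E\hat D'(f)\le\hat D(f)+O\big(\eps+1/(t\beps)\big).
\end{equation}
For $f\ge r$, Lemmas~\ref{lem:step} and~\ref{lem:flow}(c) give
\[
\E D'(f)\le(1-\eps)D(f)+\eps\int D\,d\kappa_f+O\Big(\frac a{t\sqrt{f+\eps}}\Big).
\]
The term $Aaf^{1/4}$ absorbs this error. Indeed, $t\ge j>a$ implies $\eps^2\le\beps\le f$. So $f^{1/4}\ge\max\{\sqrt f,\sqrt\eps\}\ge\sqrt{(f+\eps)/2}$. By Lemma~\ref{lem:flow}(a), and since $(1+x)^{1/4}\ge1+x/8$ on $[0,1]$,
\[
\eps\int\big(x^{1/4}-f^{1/4}\big)\,d\kappa_f(x)\ge\frac{\eps hf^{1/4}}{8(f+\eps)}\ge\frac1{12\,t\sqrt{f+\eps}} .
\]
Thus, if $A$ is large enough, every $f\ge r$ satisfies
\begin{equation}\label{eq:high}
\E\hat D'(f)\le(1-\eps)\hat D(f)+\eps\int\hat D\,d\kappa_f .
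\end{equation}

The variable $\hat D'(f)$ lies in an interval of length $2$. By Fact~\ref{fact}(c), $\E e^{\beps\hat D'(f)}\le e^{\beps^2/2}e^{\beps\E\hat D'(f)}$. By~\eqref{eq:high}, Jensen's inequality and Lemma~\ref{lem:flow}(b),
\[
\int_r^1e^{\beps\E\hat D'(f)}df\le\int_r^1\Big((1-\eps)e^{\beps\hat D(f)}+\eps\int e^{\beps\hat D}d\kappa_f\Big)df\le\int_r^1e^{\beps\hat D(f)}df+n^{2A}.
\]
The last term accounts for the dummy level. Adding the range $f<r$ by~\eqref{eq:low}, and using $t\ge j$, we obtain
\[
\E\Phi_j\le e^{\delta_j}\big(\E\Phi_{j-1}+n^{2A}\big),\qquad\text{where }\delta_j=O\big(\beps^2+\beps\sqrt{\ell/j}+1/j\big).
\]
We have $\sum_{j\le T}\delta_j=O(\ell)$, and the first $\lfloor a\rfloor$ edges contribute a factor of at most $e^{\beps a}=n$. So $\E\Phi_j\le n^{O(1)}$ for all $j\le T$.

By Markov's inequality and a union bound over $u$, $T$ and $j$, all these potentials are at most $n^{O(1)}$ with probability at least $1-1/n$. In that case some $f\in[\bgam,2\bgam]$ has $e^{\beps D(f)}\le n^{O(1)}/\bgam\le n^{O(1)}$. This means $D(f)\le O(\ell/\beps)=O(a)$.
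\end{proof}

\begin{lem}\label{lem:supply}
On the event of Lemma~\ref{lem:deficit}, every processed edge $uv$ satisfies, with $\gamma=\gamma_t$,
\begin{equation}\label{eq:supply}
\sum_{c\in[k]}\min\{z(u,c),\,1/(\gamma t)\}\ge1+\gamma .
\end{equation}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:deficit} with $T=t$, just before $v$ arrives, to get $f\in[\gamma,2\gamma]$. Then $\eta(f)\ge1/2$ and $f^2\le4\eps$. Since $H(0)\le d\le t$, equation~\eqref{eq:eta} gives
\[
H(0)-H(f)\le t\big(1-\beta\eta(f)\big)+O(\eps t)\le t\big((\alpha-1)f-K\eps/4\big)
\]
for large $K$. By the definition of $H$,
\[
\sum_{c\in[k]}\min\{W(c),1/f\}=k-\frac{H(0)-H(f)}f\ge t+\frac{K\eps t}{4f}\ge t\,(1+K\gamma/8).
\]
Since $f\ge\gamma$ and $\eps/\gamma=\gamma$, we have $\min\{V(c),1/\gamma\}\ge\min\{W(c),1/f\}/(1+\gamma)$. By~\eqref{eq:loss}, the left side of~\eqref{eq:supply} is at least
$\frac{1+K\gamma/8}{(1+\gamma)(1+5\eps)}-5\eps$. This is at least $1+\gamma$ for large $K$.
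\end{proof}

\subsection{Few edges are leftover}

\begin{lem}\label{lem:left}
Against any adaptive adversary, the following holds with probability $1-O(1/n)$. At all times, each vertex has $O(\sqrt{\ell\Delta})$ processed leftover edges, where $\Delta$ is the current maximum degree.
\end{lem}
\begin{proof}
Give each processed edge $uv$ an independent uniform $\omega\in[0,1]$. Implement its draw so that nothing is picked exactly when $\omega<1-\sum_cp(c)$. With $\gamma=\gamma_t$, let $x(y)=6\gamma^{3/2}/\sqrt y$. Call the edge \emph{unlucky} if $y_u<50\eps$, or if $y_u<36\gamma$ and $\omega<x(y_u)$. Given the history, the edges of $v$ are unlucky independently, each with probability at most
\[
50\eps+\int_0^{36\gamma}x(y)\,dy=122\,\eps .
\]

We claim that, with probability $1-O(1/n)$, every processed leftover edge is unlucky. For skipped edges this follows from Lemma~\ref{lem:skip}, as there are at most $n^2$ edges. Next consider an edge that satisfies~\eqref{eq:supply}, a condition that is determined before Line~\ref{line:y}. Choose $0\le\zeta(c)\le\min\{z(u,c),1/(\gamma t)\}$ with sum exactly $1+\gamma$. Condition on all the $y_{u'}$, and suppose that $u$ is not skipped. Lemma~\ref{lem:conc} applies with $\sigma^2\le4/(y_u\gamma t)$. So, except with probability $e^{-36\gamma^4t/8}\le n^{-4}$,
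\[
\sum_cz(u,c)U(c)\ge1+\gamma-x(y_u).
\]
By Line~\ref{line:p}, $\sum_cp(c)=\min\{1,\sum_cz(u,c)U(c)\}$. Hence $1-\sum_cp(c)\le(x(y_u)-\gamma)_+$, which is zero for $y_u\ge36\gamma$. So if nothing is picked, the edge is unlucky. The claim follows from Lemma~\ref{lem:supply} and a union bound.

It remains to count unlucky edges. At an online vertex, their probabilities sum to at most $122\sqrt{\ell t}$. The $i$th processed edge of an offline vertex has $t\ge i$, so for its first $j$ processed edges the sum is at most $244\sqrt{\ell j}$. Apply Fact~\ref{fact}(d) with $x=4\ell$, and take a union bound over all vertices and all $j\le n$. Each count is then $O(\sqrt{\ell\Delta}+\ell)$. Finally, $\ell\le\Delta$ once any edge has been processed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:abort} and~\ref{lem:left}, with probability $1-O(1/n)>0$ the algorithm never aborts and the bound of Lemma~\ref{lem:left} holds. Consider any time, and let $\Delta$ be the current maximum degree. At most $k_\Delta\le\alpha\Delta+K\sqrt{\ell\Delta}+1$ main colors have been used. The unprocessed edges form a graph of maximum degree at most $\min\{\Delta,t_0\}\le K^4\sqrt{\ell\Delta}$. Greedy uses fewer than twice the maximum degree of the leftover graph. So at all times at most $\alpha\Delta+C\sqrt{\ell\Delta}$ colors are in use, for an absolute constant $C$.

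Now consider the game in which the adversary presents online vertices and the algorithm colors their edges. The algorithm wins if this bound holds at all times. Up to renaming colors, this is a finite game of perfect information, so one player has a deterministic winning strategy. A winning strategy for the adversary would defeat Algorithm~\ref{alg} with probability one, which we have ruled out. Hence the algorithm has a deterministic winning strategy.
\end{proof}

\section{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=\lceil\Delta_0/e\rceil$. Suppose that a deterministic algorithm uses at most $\alpha\Delta+R$ colors on every input with at most $n$ vertices and maximum degree $\Delta\in[s,\Delta_0]$. It suffices to show that $R=\Omega(\sqrt{\Delta_0\ell})$.

\paragraph{The construction.} Take $N$ offline vertices, where $N\in[n/4,n/3]$ is a multiple of $s$. First present disjoint copies of $K_{s,s}$ that cover them. Number the colors in order of first use, and call the first $\lfloor\alpha s+R\rfloor$ of them \emph{early}. At this point every offline vertex has $s$ edges with early colors.

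We continue with rounds $t=s+1,\dots,\Delta_0$, in which we \emph{mark} some edges and \emph{discard} some offline vertices. In round $t$, partition the remaining offline vertices by their number of marked edges. Split each class into groups of size $t$, and discard the fewer than $t$ vertices left over. For each group, present one online vertex adjacent to the whole group.

The maximum degree in round $t$ is at most $t$, so at most $\alpha(t-s)+1$ colors in use are not early. Each new online vertex therefore has at least
\[
q_t=\max\{0,\lceil\alpha s-(\alpha-1)t-1\rceil\}
\]
edges with early colors. Mark exactly $q_t$ of them, and let $p_t=q_t/t$. Since $\sum_{t=s+1}^{\Delta_0}1/t\le1$, the graph has at most $3N\le n$ vertices.

\paragraph{An average vertex has little slack.} Let $X$ be a sum of independent Bernoulli variables with means $p_{s+1},\dots,p_{\Delta_0}$. We have $\sum_t1/t=1-O(1/s)$ and $(\alpha-1)(e-1)=1$. Hence
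\[
\E X\ge\sum_{t=s+1}^{\Delta_0}\Big(\frac{\alpha s-1}t-(\alpha-1)\Big)\ge\alpha s-s-O(1).
\]
An offline vertex has at most $\alpha s+R$ edges with early colors, and the first $s$ of them are unmarked. So it has at most $\E X+R+O(1)$ marked edges.

\paragraph{Some vertex is far above average.} In round $t$, exactly a $p_t$ fraction of each group gains a mark. Imagine that discarded vertices went on splitting, fractionally, in the same proportions. Then the final numbers of marks would be distributed exactly as $X$. At most $\Delta_0^3\le n^{3/4}$ vertices are ever discarded. So for every $x$, at least $N\Pr[X\ge x]-n^{3/4}$ vertices end with $x$ or more marks.

Let $\lambda=\sqrt{\ell/(4\Delta_0)}\le1/2$ and $Z=e^{\lambda(X-\E X)}$. For $t\in[1.2s,2s]$ we have $p_t\in[0.2,0.8]$. Since $e^x\ge1+x+x^2/4$ for $|x|\le1$, it follows that $\E Z\ge e^{c_1\lambda^2\Delta_0}$ for an absolute constant $c_1>0$. By Fact~\ref{fact}(c), $\E Z^2\le e^{\lambda^2\Delta_0/2}=n^{1/8}$. By Fact~\ref{fact}(e), with probability at least $n^{-1/8}/4$ we have $Z\ge\E Z/2$, and then
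\[
X-\E X\ge c_1\lambda\Delta_0-\frac{\ln2}\lambda=\Omega\big(\sqrt{\Delta_0\ell}\big).
\]
For large $n$ we have $Nn^{-1/8}/4>n^{3/4}$. So some offline vertex has $\E X+\Omega(\sqrt{\Delta_0\ell})$ marked edges. Therefore $R=\Omega(\sqrt{\Delta_0\ell})$.
\end{proof}

\appendix
\section{Useful Probabilistic Inequalities}

We use the following standard facts.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item[(a)] If $Z=\sum_iZ_i$ with independent $Z_i\ge0$, then $\Pr[Z\le\E Z-x]\le\exp\big(-x^2/(2\sum_i\E Z_i^2)\big)$ for $x>0$.
\item[(b)] (Ville.) A nonnegative supermartingale that starts at $Z_0$ ever reaches $x>0$ with probability at most $Z_0/x$.
\item[(c)] (Hoeffding.) If $Z$ lies in an interval of length $b$, then $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2b^2/8}$ for all $\lambda$.
\item[(d)] Suppose that the $i$th event of a sequence has probability at most a fixed number $\pi_i$, whatever the outcomes of the earlier events. Then more than $2\sum_i\pi_i+x$ of the events occur with probability at most $e^{-x}$.
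\item[(e)] (Paley--Zygmund.) If $Z\ge0$, then $\Pr[Z\ge\E Z/2]\ge(\E Z)^2/(4\,\E Z^2)$.
\end{enumerate}
\end{fact}

\end{document}
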